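\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\toto}{\rightrightarrows}

\begin{document}

\title{\bf Higher Vector Bundles, K-Theory and Tannaka Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
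\maketitle

\begin{abstract}
We identify the compactly supported representations up to homotopy of a proper Lie groupoid with the Fredholm complexes over its convolution algebra. We deduce that their Grothendieck group is the $K$-theory of the groupoid $C^*$-algebra, with every class realized by a VB-groupoid. We also recover the groupoid, with its smooth structure, from its representations up to homotopy by Tannaka duality. Both conclusions fail for ordinary representations, and here they require nothing but properness. The description of $K$-theory extends to arbitrary gerbe twists, and to locally compact groupoids with finite-dimensional space of objects.
\end{abstract}

\tableofcontents

\section{Introduction}

A compact Lie group is governed by its finite-dimensional representations. They exhaust the regular representation by the Peter-Weyl Theorem, they determine the group by Tannaka duality, and their Grothendieck group is the $K$-theory of the group $C^*$-algebra. Proper Lie groupoids are the natural many-object version of compact groups. They include manifolds, orbifolds, proper actions and circle gerbes, and they present the separated differentiable stacks.

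All three statements break down for proper groupoids. Finite-rank equivariant vector bundles do not compute the $K$-theory of proper actions, as the examples of Phillips, L\"uck-Oliver and Sauer show \cite{ph,lo,sa}, and they do not satisfy Tannaka duality \cite{t2}. A gerbe of infinite order has no twisted vector bundles of positive rank at all \cite{txl}. The general descriptions of $K$-theory therefore rely on Hilbert bundles and Fredholm operators \cite{ph,txl,em}. Finite rank is known to suffice under additional hypotheses, notably when the orbit space is compact and each irreducible representation of each isotropy group occurs in a global one \cite{em}, see also \cite{txl,ca}.

Arias Abad and Crainic enlarged the category of representations by letting the groupoid act up to coherent homotopy on a complex of vector bundles \cite{ac}. These objects still have finite rank, and they have geometric models: VB-groupoids in the 2-term case \cite{gsm}, and in general the higher vector bundles with a cleavage of del Hoyo and Trentinaglia \cite{dht}. The latter paper motivates the theory by observing that ordinary representations lose information about the groupoid, since they allow neither an adjoint representation nor Tannaka duality. Representations up to homotopy were designed to provide the former. This leaves the question of whether there are enough of them to restore the rest of the classical theory. We prove that there are.

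Let $\A=C_c^\infty(G)$ be the real or complex convolution algebra of $G$, and let $\A_+$ be the result of adjoining a unit. A {\it Fredholm complex} is a bounded complex of finitely generated projective $\A_+$-modules that is exact modulo $\A$. A representation up to homotopy has {\it compact support} if it is acyclic outside a compact set of orbits, which is no restriction when the orbit space is compact. We write $Fred[\A]$ and $Rep^\infty_c[G]$ for the corresponding homotopy categories.

\begin{theorem}[Main Theorem]\label{thm:main}
For every proper Lie groupoid $G$, tensoring with the regular representation induces an equivalence of triangulated categories
$$Fred[\A]\simeq Rep^\infty_c[G],$$
which for each $N$ matches, up to isomorphism, the objects concentrated in degrees $0,\dots,N$. The Euler characteristic gives an isomorphism
$$\ind:K_0(Rep^\infty_c[G])\xrightarrow{\ \cong\ }K_0(C^*(G)),$$
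and every class is the index of a single VB-groupoid.
\end{theorem}

For a compact manifold this is the Serre-Swan Theorem, and for a compact group acting on it this is the Green-Julg Theorem. For a proper action of an arbitrary Lie group it is a finite-rank description of Phillips' equivariant $K$-theory. The group on the left is purely algebraic, its only relations coming from mapping cones, so its homotopy invariance and Bott periodicity are part of the conclusion. We will see that the index is the only obstruction to extending a VB-groupoid from a closed invariant submanifold, and that it classifies VB-groupoids up to quasi-isomorphism and deformation. We also treat twists of any order, and locally compact groupoids. The Peter-Weyl type result behind the proof has a second consequence.

\begin{theorem}\label{thm:tannaka-intro}
Every proper Lie groupoid is isomorphic, as a Lie groupoid, to the groupoid of tensor isomorphisms between the fiber functors on its real representations up to homotopy.
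\end{theorem}

The closest earlier results are the following. Trentinaglia proved a Tannaka theorem for proper groupoids by giving up local triviality, with smooth Euclidean fields in place of vector bundles \cite{t1}, and Bos studied representations on continuous fields of Hilbert spaces \cite{bos}. Gomi described the twisted $K$-theory of a CW complex by homotopy classes of Furuta's vectorial bundles, which are local finite-rank approximations of Fredholm families \cite{go}. Our passage from Fredholm complexes to finite rank is an equivariant form of the index bundle of Atiyah, J\"anich and Segal \cite{at,se}. The point is that the finite-rank correction need not be equivariant, for the action survives up to homotopy. The principle that perfect complexes abound where vector bundles are scarce comes from algebraic geometry \cite{tt,to,hr}, as does the idea of exhibiting an object as a retract of an iterated cone.

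\smallskip

{\bf Organization:}
Section 2 fixes conventions and gives two lemmas on representations up to homotopy. Section 3 builds a differential graded algebra containing both the groupoid cochains and the convolution algebra, and Section 4 collects the analysis. The equivalence is constructed in Section 5, and shown to be essentially surjective in Section 6. Section 7 computes the Grothendieck group and derives the applications, Section 8 proves Tannaka duality, and Section 9 poses some problems.

\section{Proper groupoids and their representations}

We recall representations up to homotopy in the language of differential graded modules. We then prove a cancellation lemma and a vanishing lemma, both variants of results in \cite{ac}, and present a guiding example.

\medskip

Manifolds are Hausdorff and second countable, and the coefficient field $\kk$ is $\R$ or $\C$. The rank of a vector bundle is locally constant and bounded, so vector bundles over $M$ correspond to finitely generated projective $C^\infty(M)$-modules.

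Throughout, $G\toto M$ is a {\bf proper} Lie groupoid, meaning that $(t,s):G\to M\times M$ is a proper map. The isotropy groups $G_x$ are compact, the orbits are closed embedded submanifolds, and $t$ makes $s^{-1}(x)$ a principal $G_x$-bundle over the orbit of $x$. We fix a smooth right-invariant Haar system $dh$ on the source fibers. We also fix a {\bf cutoff function} \cite{tu,cr}, namely a smooth $c:M\to[0,\infty)$ such that $s$ is proper on the support of $c\circ t$ and $\int_{s^{-1}(x)}c(th)\,dh=1$ for all $x$. Averaging bump functions against $c$ gives, for each $x$, a smooth invariant function $\chi$ with $\chi(x)=1$ that vanishes outside a compact subset of $M/G$. Such functions separate the orbits.

Write $G_p$ for the manifold of strings $x_0\xleftarrow{g_1}x_1\leftarrow\cdots\xleftarrow{g_p}x_p$. A function or section on $G_p$ is {\bf normalized} if it vanishes whenever some $g_i$ is a unit. The normalized functions form a differential graded (dg) algebra $C=\bigoplus_pC^p$, with
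\begin{align}
(\phi\psi)(g_1,\dots,g_{p+q})&=\phi(g_1,\dots,g_p)\circ\psi(g_{p+1},\dots,g_{p+q}),\label{eq:cup}\\
\delta\phi(g_1,\dots,g_{p+1})&=g_1\circ\phi(g_2,\dots,g_{p+1})+\sum_{i=1}^p(-1)^i\phi(\dots,g_ig_{i+1},\dots)\notag\\
&\qquad+(-1)^{p+1}\phi(g_1,\dots,g_p)\circ g_{p+1}.\label{eq:delta}
\end{align}
For $p=0$ this reads $\delta\phi(g)=g\circ\phi(sg)-\phi(tg)\circ g$. Here the arrows act trivially on $\kk$, but we will use the same formulas for operator-valued cochains. The next notion is due to Block \cite{bl}.

\begin{definition}
Let $\Lambda=\bigoplus_{p\geq0}\Lambda^p$ be a unital dg algebra. A {\bf cohesive module} is a right dg module $(X,D)$ of the form $X=P\otimes_{\Lambda^0}\Lambda$, where $P=\bigoplus_nP_n$ is a finitely generated projective graded $\Lambda^0$-module, with $P_n$ in cohomological degree $-n$. Its {\bf underlying complex} is $(P,\partial)=X/X\Lambda^{>0}$. A {\bf morphism} is a $\Lambda$-linear chain map of degree $0$. We write $Coh[\Lambda]$ for the homotopy category, triangulated by shifts and mapping cones.
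\end{definition}

We decompose $D=D_0+D_1+\cdots$, and likewise a morphism $\psi=\psi_0+\psi_1+\cdots$, according to the increase in $\Lambda$-degree.

\begin{definition}
A {\bf representation up to homotopy} of $G$ is a cohesive $C$-module $C(G,E)=\Gamma(E)\otimes_{C^0}C$, where $E$ is a bounded graded vector bundle. We denote it by $E$, and we write $Rep^\infty[G]=Coh[C]$.
\end{definition}

This is the usual definition, see \cite[Prop. 3.2]{ac} and \cite[\S4]{dht}. The differential amounts to operators $R_m(g_1,\dots,g_m):E^{x_m}_n\to E^{x_0}_{n+m-1}$, which are normalized for $m\geq2$. Here $R_0=\partial$, and
$$(D_1e)(g)=(-1)^n\big(R_1(g)e(sg)-e(tg)\big)\qquad e\in\Gamma(E_n).$$
The $R_1(g)$ are chain maps, equal to the identity at the units, and $R_2(g,g')$ gives a homotopy between $R_1(g)R_1(g')$ and $R_1(gg')$. Thus $G$ acts strictly on the fiberwise homology $H(E^x)$. The {\bf support} $\{x:H(E^x)\neq0\}$ is closed and invariant. We call it {\bf compact} if its image in $M/G$ is compact, and this defines the triangulated subcategory $Rep_c^\infty[G]$.

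By \cite[Thm 1.1]{dht}, the objects in degrees $0,\dots,N$ are the higher vector bundles of order $N$ with a normal weakly flat cleavage. In view of \cite{gsm}, we refer to the objects in degrees $0,1$ as {\bf VB-groupoids}.

\begin{lemma}\label{lemma:cancel}
Let $X$ be a cohesive $\Lambda$-module whose underlying complex is a direct sum $P'\oplus(Q\xrightarrow{\cong}Q')$. Then $X$ is isomorphic in $Coh[\Lambda]$ to a cohesive module with underlying complex $P'$.
\end{lemma}

\begin{proof}
Let $Y=Q\otimes_{\Lambda^0}\Lambda\subset X$. The linear map
$$(P'\otimes_{\Lambda^0}\Lambda)\oplus Y\oplus Y\to X\qquad(p,y,y')\mapsto p+y+Dy'$$
preserves the filtration by $\Lambda$-degree, which is finite in each total degree, and it is bijective on the associated graded. Hence it is bijective. By the Leibniz rule, $Y\oplus DY$ is a dg submodule and $y+Dy'\mapsto y'$ is a $\Lambda$-linear contraction of it. The projection $X\to X/(Y\oplus DY)\cong P'\otimes_{\Lambda^0}\Lambda$ splits as a map of graded modules and has contractible kernel, so it is a homotopy equivalence.
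\end{proof}

In particular, if the fiberwise homology of a representation up to homotopy lies in an interval of degrees, then it is isomorphic to one concentrated in that interval. Indeed, outside the interval the extreme differentials are fiberwise surjective or injective, so they split and can be cancelled. An object with empty support is zero, and therefore the fiberwise quasi-isomorphisms are invertible in $Rep^\infty[G]$.

\begin{lemma}\label{lemma:average}
A morphism $\psi:E\to E'$ with $\psi_0=0$ is zero in $Rep^\infty[G]$.
\end{lemma}

\begin{proof}
The complex $\Hom_C(C(G,E),C(G,E'))$ is the sum over $p$ of the normalized sections of $\Hom(x_p^*E,x_0^*E')$ on $G_p$. Rescale the components with values in $E'_n$ by $(-1)^{pn}$. The differential then becomes $(-1)^p[\partial,\cdot]+\delta$ plus terms raising $p$ by at least $2$, where $\delta$ is given by \eqref{eq:delta} with the arrows acting through $R_1$ and $R_1'$. The filtration by $p$ is finite in each total degree, so it suffices to show that the second page of its spectral sequence vanishes for $p>0$.

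For $p>0$ define
$$\eta\phi(g_1,\dots,g_{p-1})=\int_{s^{-1}(x_0)}R_1'(h^{-1})\,\phi(h,g_1,\dots,g_{p-1})\,c(th)\,dh.$$
This operator preserves normalization and commutes with $[\partial,\cdot]$. By invariance of the Haar system,
\begin{align*}
(\delta\eta\phi+\eta\delta\phi-\phi)(g_1,\dots,g_p)
&=\int\big(R_1'(h^{-1})R_1'(h)-1\big)\,\phi(g_1,\dots,g_p)\,c(th)\,dh\\
+\int\big(R_1'(g_1)&R_1'(g_1^{-1}h^{-1})-R_1'(h^{-1})\big)\,\phi(hg_1,g_2,\dots,g_p)\,c(th)\,dh.
\end{align*}
If $[\partial,\phi]=0$, we get a $[\partial,\cdot]$-primitive of the right-hand side by replacing the two differences with the homotopies given by $R_2'(h^{-1},h)$ and $R_2'(g_1,g_1^{-1}h^{-1})$. This primitive is normalized because $\phi$ and $R'_2$ are. Hence $\eta$ contracts the first page for $p>0$.
\end{proof}

\begin{example}\label{ex:tori}
Take $\kk=\C$. Let $G$ be the flat bundle of $2$-tori over $M=S^1\times S^1$ whose monodromy is a hyperbolic matrix along the first circle and is trivial along the second. This is the standard kind of counterexample, cf. \cite{lo,t2}.
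\begin{enumerate}[a)]
\item The weights of an ordinary representation form a finite monodromy-invariant subset of $\Z^2$, so they all vanish. Ordinary representations do not see the isotropy, and their Grothendieck group is $K^0(M)=\Z^2$. On the other hand, the spectrum of the commutative algebra $C^*(G)$ consists of $M$ and one cylinder $\R\times S^1$ for each monodromy orbit in $\Z^2\setminus0$. Thus $K_0(C^*(G))$ has infinite rank.
\item Fix $x\in M$ and a character of $G_x$, and extend it to a character $\xi$ of $G$ over a disc. Let $\rho$ be a bump function on the disc, equal to $1$ near $x$, and set $r=\rho\xi+1-\rho:G\to\C$. Let $z$ be a section of a line bundle $E_0$ vanishing only at $x$, and let $E_1$ be the trivial line bundle. Then
$$\partial=z\qquad R_1(g)=r(g)\qquad R_2(g,g')=\pm\big(r(gg')-r(g)r(g')\big)z^{-1}$$
define a VB-groupoid, the sign being dictated by the conventions. The operator $R_2$ is smooth because $r$ is multiplicative near $x$, and its cocycle equation holds because $\partial$ is invertible on a dense set. The support is $\{x\}$, and $G_x$ acts on the homology by $\xi$.
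\end{enumerate}
\end{example}

\section{The regular representation}

The regular representation has infinite rank in general. Here we place it in a common category with the representations up to homotopy, and we compute the relevant complexes of morphisms.

\medskip

The {\bf regular representation} has fibers $\HH^x=C_c^\infty(s^{-1}(x))$ and action $(g\varphi)(h)=\varphi(hg)$. The {\bf convolution algebra} $\A=C^\infty_c(G)$ acts on it by equivariant operators:
$$(aa')(g)=\int_{s^{-1}(sg)}a(gh^{-1})a'(h)\,dh\qquad (a_x\varphi)(h)=\int_{s^{-1}(x)}a(hh'^{-1})\varphi(h')\,dh'.$$

Consider composable strings $(h;g_1,\dots,g_p;h')$, with {\it inner} arrows $g_i$ and {\it outer} arrows $h,h'$. Let $S^p$, $U^p$ and $V^p$ be the spaces of smooth functions
$$k(h;g_1,\dots,g_p;h'),\qquad \alpha(h;g_1,\dots,g_p),\qquad\beta(g_1,\dots,g_p;h'),$$
respectively, that satisfy two conditions:
\begin{enumerate}[i)]
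\item they vanish whenever an inner arrow is a unit;
\item for some compact $Z\subset M$, depending on the function, they vanish unless $t(h)\in Z$ and $s(h')\in Z$, where only the outer arrows that are present are considered.
\end{enumerate}
We regard these functions as cochains with values in operators $\HH^{x_p}\to\HH^{x_0}$, $\kk\to\HH^{x_0}$ and $\HH^{x_p}\to\kk$. For instance,
$$\big(k(g_1,\dots,g_p)\varphi\big)(h)=\int_{s^{-1}(x_p)}k(h;g_1,\dots,g_p;h'^{-1})\,\varphi(h')\,dh'.$$
Since $G$ is proper, the map $s$ is proper on $t^{-1}(Z)$. So compositions of such operators have smooth kernels, which again satisfy i) and ii). Composing with an arrow $g$ on the left replaces $h$ by $hg$, and composing on the right replaces $h'$ by $gh'$. Let $S_+=S\oplus\kk1$ and $\A_+=\A\oplus\kk1$, where a new unit is adjoined in every case. Formulas \eqref{eq:cup} and \eqref{eq:delta} then define a unital dg algebra
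$$\Lambda=\begin{pmatrix}S_+&U\\ V&C\end{pmatrix}.$$
From now on $\Lambda$ denotes this algebra. The units $\epsilon_1\in S_+$ and $\epsilon_0\in C$ are closed idempotents, so they define cohesive modules $\HH=\epsilon_1\Lambda$ and $\OO=\epsilon_0\Lambda$. We write $O=\epsilon_0\Lambda^0$.

\begin{lemma}\label{lemma:embedding}
The dg functor $E\mapsto C(G,E)\otimes_C\OO$ identifies the representations up to homotopy with the cohesive $\Lambda$-modules for which each $P_n$ is a retract of some $O^m$.
\end{lemma}

\begin{proof}
The functor has the right adjoint $X\mapsto X\epsilon_0$. Since $\epsilon_0\Lambda\epsilon_0=C$, the unit is invertible on $C$ and the counit is invertible on $\OO$. Invertibility does not involve the differentials, so it also holds for the modules that are, as graded modules, retracts of finite sums of shifts of $C$ and $\OO$. Finally, if $P$ is a retract of $O^m$, then $P=\Gamma(E)\otimes_{C^0}O$ with $\Gamma(E)=P\epsilon_0$.
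\end{proof}

We thus view $Rep^\infty[G]$ as a full triangulated subcategory of $Coh[\Lambda]$. Every cohesive module has {\bf fibers} $X^x=P\otimes_{\Lambda^0}(\HH^x\oplus\kk)$, and an arrow $g$ gives a chain map
$$X^{sg}\to X^{tg}\qquad p\otimes w\mapsto p\otimes gw+(-1)^n(D_1p)(g)\,w\qquad p\in P_n.$$
This is $R_1(g)$ for a representation up to homotopy, and the regular action for $\HH$. The $\Lambda^1$-component of the equation $D\psi=\psi D$ says that a morphism commutes with these maps up to homotopy. Hence morphisms induce $G$-equivariant maps on the fiberwise homology.

\begin{proposition}\label{prop:end}
The map $\A_+\to S_+=\Hom_\Lambda(\HH,\HH)$ sending $a\in\A$ to the kernel $a(hh')$ is a quasi-isomorphism of dg algebras.
\end{proposition}

\begin{proof}
The kernel $a(hh')$ represents the operators $a_x$, so the map is multiplicative. By properness, a function on $G$ has compact support if and only if it vanishes outside $t^{-1}(Z)\cap s^{-1}(Z)$ for some compact $Z$. In the augmented complex $\A\to S^0\to S^1\to\cdots$, the differential is the alternating sum over all ways of composing two consecutive arrows, inner or outer. Inserting a unit in front,
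$$(\sigma k)(g)=k(1;g)\qquad(\sigma k)(h;g_1,\dots,g_{p-1};h')=k(1;h,g_1,\dots,g_{p-1};h'),$$
for $p=0$ and $p>0$ respectively, preserves i) and ii) and satisfies $\sigma\delta+\delta\sigma=1$.
\end{proof}

The next statement is a form of Frobenius reciprocity.

\begin{proposition}\label{prop:frobenius}
Given a representation up to homotopy $E$, evaluating the $0$-cochain component at the units gives surjective quasi-isomorphisms
$$\Hom_\Lambda(\HH,E)\to\Gamma_c(E)\qquad\qquad\Hom_\Lambda(E,\HH)\to\Gamma_c(E^*).$$
\end{proposition}

\begin{proof}
The first complex is $C(G,E)\otimes_CV$. Evaluation at the units is a surjection $V\to C_c^\infty(M)$ of left dg $C$-modules, where $C^{>0}$ acts by zero on the target. On its kernel, set $\sigma=0$ in degree $0$, and in degree $p>0$ set
$$(\sigma\beta)(g_1,\dots,g_{p-1};h')=(-1)^p\beta(g_1,\dots,g_{p-1},h';1).$$
By i), $\sigma$ takes values in the kernel. From \eqref{eq:cup} and \eqref{eq:delta} we get $\sigma(\phi\beta)=(-1)^{|\phi|}\phi\,\sigma\beta$ for $\phi\in C$, and $\sigma\delta+\delta\sigma=1$. When $\beta$ has degree $0$, both identities use that it vanishes at the units. So the kernel is a contractible dg module. Tensoring with $C(G,E)$, which is projective as a graded module, proves the first claim.

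The second complex is $\Hom_C(C(G,E),U)$. The kernel of $U\to C_c^\infty(M)$ is contracted, as a right dg module, by $(\sigma\alpha)(h;g_1,\dots,g_{p-1})=\alpha(1;h,g_1,\dots,g_{p-1})$, and we conclude in the same way.
\end{proof}

\section{Approximation in the convolution algebra}

This section contains the analytic input. We approximate a convolution operator in two ways: by equivariant operators that admit a local unit, and by non-equivariant operators of finite rank.

\medskip

An element $k\in M_n(S^0)$ gives a Hilbert-Schmidt operator $k_x$ on each $L^2(s^{-1}(x))^n$, and we write $\|k\|=\sup_x\|k_x\|$. If $a\in M_n(\A)$, the Hilbert-Schmidt norm of $a_x$ is a continuous invariant function of $x$ that vanishes on the orbits missing $Z$. It is therefore bounded, and $\|a\|<\infty$. The completion of $\A$ in this norm, with the involution $a^*(g)=\overline{a(g^{-1})}$, is $C^*(G)$. The full and reduced $C^*$-algebras of a proper groupoid agree.

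\begin{lemma}\label{lemma:calculus}
Let $k\in M_n(S^0)$ with $\|k\|<\infty$.
\begin{enumerate}[a)]
\item If the $1+k_x$ have uniformly bounded inverses, for instance if $\|k\|<1$, then $1+k$ is invertible in $M_n(S^0_+)$. If moreover $k\in M_n(\A)$, the inverse is in $M_n(\A_+)$.
\item If $k=k^*\in M_n(\A)$, and $f\in C_c^\infty(\R)$ is real and vanishes near $0$, then $f(k)\in M_n(\A)$.
\item The map $K_0(\A)\to K_0(C^*(G))$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x_0$ and a relatively compact open neighborhood $\Omega$ of $s^{-1}(x_0)\cap t^{-1}(Z)$ in $s^{-1}(x_0)$. Since $s$ is a submersion, the inclusion of $\Omega$ extends to an open embedding $B\times\Omega\to G$ over a neighborhood $B$ of $x_0$. By properness, after shrinking $B$, the set $s^{-1}(B)\cap t^{-1}(Z)$ lies in $B\times\Omega_0$ with $\Omega_0\subset\Omega$ compact. Rescaling by the square roots of the Haar densities, $k_x$ becomes a norm-smooth family on the fixed space $L^2(\Omega)^n$, extended by zero. The rows and columns of its kernel are smooth $L^2$-valued functions. So for every norm-smooth family $T_x$, the operators $k_xT_xk_x$ have a jointly smooth kernel, which satisfies ii) with the same $Z$.

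For a), write $(1+k)^{-1}=1-k+k(1+k)^{-1}k$. For b), write $f(k)=kf_0(k)k$ with $f_0\in C_c^\infty(\R)$. The family $f_0(k_x)=\int\hat f_0(\tau)e^{i\tau k_x}d\tau$ is norm-smooth, because $\hat f_0$ decays rapidly and, by Duhamel's formula, the $x$-derivatives of $e^{i\tau k_x}$ grow polynomially in $\tau$. If $k\in M_n(\A)$ then these families are $G$-equivariant, and the equivariant elements of $S^0$ belong to $\A$ by Proposition \ref{prop:end}.

For $\kk=\C$, the argument for a) shows that the resolvent of an element of $M_n(\A_+)$, taken in $M_n(C^*(G)_+)$, is a scalar matrix plus a kernel that depends smoothly on the spectral parameter, with fixed $Z$. Hence $M_n(\A_+)$ is closed under holomorphic functional calculus. A dense subalgebra of a Banach algebra with this property has the same $K_0$, see \cite[Ch. III, App. C]{co}. This gives c). For $\kk=\R$ one uses the calculus in the complexification, with functions commuting with conjugation.
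\end{proof}

We say that $u\in M_n(\A)$ is {\bf finite} if $ub=u$ for some $b\in M_n(\A)$. Finite elements are our substitute for idempotents, of which $\A$ may have very few.

\begin{lemma}\label{lemma:approx}
Let $a\in M_n(\A)$ and $\varepsilon>0$.
\begin{enumerate}[a)]
\item There is a finite $u=u^*$ with $\|u\|\leq1$ and $\|a-au\|\leq\varepsilon$.
\item There are $m$, $\alpha\in M_{n\times m}(U^0)$ and $\beta\in M_{m\times n}(V^0)$ with $\|a-\alpha\beta\|\leq\varepsilon$.
\item Every $\varphi\in\HH^x$ is an $L^2$-limit of functions $u_x\varphi$ with $u\in\A$ finite.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Take $f,f'\in C_c^\infty((0,\infty))$ with values in $[0,1]$, such that $f=1$ on $[\varepsilon^2,\|a\|^2]$ and $ff'=f$. Set $u=f(a^*a)$ and $b=f'(a^*a)$.

b) The Hilbert-Schmidt norms of the $a_x$ are bounded. So the number of singular values of $a_x$ above $\varepsilon/2$ is at most some $m_0$ independent of $x$. Truncating the singular value decomposition at a given $x$ gives an approximation within $\varepsilon/2$ that factors through $\kk^{m_0}$. The singular vectors involved lie in the ranges of $a_x$ and $a_x^*$, so they are smooth and supported in $t^{-1}(Z)$. Extend them to smooth functions on $G$ supported in $t^{-1}(Z')$, for a fixed compact neighborhood $Z'$ of $Z$. By norm continuity, the error is at most $\varepsilon$ on a neighborhood of $x$.

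The resulting cover of $M$ has a refinement consisting of $d+1$ families of pairwise disjoint open sets, where $d=\dim M$. Over the union $M_j$ of the $j$-th family we get an $\varepsilon$-approximation $\alpha_j\beta_j$ factoring through $\kk^{m_0}$. Choose real functions $\rho_j$ supported in $M_j$ with $\sum_j\rho_j^2=1$. Let $\alpha$ be the row with blocks $\rho_j\alpha_j$, and let $\beta$ be the column with blocks $\rho_j\beta_j$.

c) Extend $\varphi$ to some $a\in\A$. If $\varphi_j\in\HH^x$ are nonnegative functions of integral $1$ with supports shrinking to $1_x$, then
\begin{equation}\label{eq:bump}
a_x\varphi_j\to\varphi\qquad\text{in }C_c^\infty(s^{-1}(x)).
\end{equation}
Applying a) to $a^*$ gives finite elements $u$ of norm at most $1$ with $\|a-ua\|\to0$. Then $u_x\to1$ strongly on the closure of the range of $a_x$, which contains $\varphi$.
\end{proof}

\section{From Fredholm complexes to higher vector bundles}

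We introduce Fredholm complexes and show that, when applied to the regular representation, they have finite rank up to homotopy. This gives the first half of the equivalence.

\begin{definition}
A {\bf Fredholm complex} is a bounded chain complex $F$ of finitely generated projective right $\A_+$-modules such that $F/F\A$ is exact. A {\bf Fredholm map} $f:F_1\to F_0$ is a Fredholm complex in degrees $0,1$. We write $Fred[\A]$ for the homotopy category.
\end{definition}

Idempotents split in the bounded homotopy category of finitely generated projective modules over any ring \cite[Thm 2.8]{bs}. The subcategory $Fred[\A]$ is closed under shifts, cones and retracts, so it is triangulated and its idempotents split too.

Each $F$ gives a cohesive module $L(F)=F\otimes_{\A_+}\HH$, with fibers $F\otimes_{\A_+}\HH^x$.

\begin{example}\
\begin{enumerate}[a)]
\item If $G=M$ is a compact manifold then $\A_+=C^\infty(M)\times\kk$. Up to homotopy, a Fredholm complex is a bounded complex of vector bundles.
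\item A Fredholm complex in degree $0$ is the image of an idempotent $\pi\in M_n(\A)$. It corresponds to the ordinary representation formed by the images of the $\pi_x$, cf. \cite{em}.
\item Every $b\in M_n(\A)$ gives a Fredholm map $1-b$. We write $L_b$ for its image under $L$, namely the cone of $1-b:\HH^{\oplus n}\to\HH^{\oplus n}$.
\end{enumerate}
\end{example}

\begin{lemma}\label{lemma:two-term}
The Fredholm maps generate $Fred[\A]$ under shifts and cones.
\end{lemma}

\begin{proof}
Let $F$ be in degrees $0,\dots,N$ with $N\geq2$. Since $F_0$ is projective and $F/F\A$ is exact, there is $j:F_0\to F_1$ with $\partial j\equiv1$ modulo $\A$. Then $(j,1)$ is a chain map from the Fredholm map $\partial j:F_0\to F_0$ to $F$. The last differential $F_1\oplus F_0\to F_0$ of its cone is a split surjection, so the cone is homotopy equivalent to a complex in degrees $1,\dots,N$. We conclude by induction on $N$.
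\end{proof}

\begin{proposition}\label{prop:finite-rank}
If $f:F_1\to F_0$ is a Fredholm map, then $L(f)$ is isomorphic in $Coh[\Lambda]$ to a VB-groupoid with compact support.
\end{proposition}

\begin{proof}
The underlying complex of $L(f)$ is $f:P_1\to P_0$, where $P_i=F_i\otimes_{\A_+}\epsilon_1\Lambda^0$. Choose $j:F_0\to F_1$ inverse to $f$ modulo $\A$, and write $F_i=\pi_i\A_+^n$ with $\pi_i$ idempotent. Then $1-fj\in\pi_0M_n(\A)\pi_0$ and $1-jf\in\pi_1M_n(\A)\pi_1$. Approximate these matrices by Lemma \ref{lemma:approx} b), and multiply by $\pi_i$ on both sides. We get maps $\alpha_i:O^m\to P_i$ and $\beta_i:P_i\to O^m$ such that
$$fj+\alpha_0\beta_0=1-k_0\qquad jf+\alpha_1\beta_1=1-k_1\qquad\|k_i\|<1.$$
By Lemma \ref{lemma:calculus}, $1-k_i$ is an automorphism of $P_i$.

Add to $L(f)$ the cone of the identity of $\OO^{\oplus m}$, which is contractible. After the change of coordinates $(p,w)\mapsto(p+\alpha_0w,w)$ in degree $0$, the underlying complex becomes
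$$\partial:P_1\oplus O^m\to P_0\oplus O^m\qquad\partial(p,w)=(\theta(p,w),w)\qquad\theta(p,w)=fp+\alpha_0w.$$
The map $\theta$ is a split surjection, because $\theta(jp,\beta_0p)=(1-k_0)p$. Let $Q$ be a complement of its kernel. The complex is the direct sum of $Q\xrightarrow{\cong}\partial Q$ and $\ker\theta\to O^m$. By Lemma \ref{lemma:cancel}, $L(f)$ is isomorphic to a cohesive module with underlying complex $\ker\theta\to O^m$.

If $(p,w)\in\ker\theta$, then
$$p=(1-k_1)^{-1}(\alpha_1\beta_1p-j\alpha_0w).$$
So the split inclusion of $\ker\theta$ in $P_1\oplus O^m$ factors through the map $(p,w)\mapsto(\beta_1p,w)\in O^{2m}$. Hence $\ker\theta$ is a retract of $O^{2m}$, and our module is a VB-groupoid by Lemma \ref{lemma:embedding}.

Finally, let $Z\subset M$ be a compact set such that the entries of $\pi_0,\pi_1,f$ are, up to scalars, supported in $t^{-1}(Z)$. If the orbit of $x$ misses $Z$, these matrices act on $\HH^x$ through their scalar parts. The fiber at $x$ is then $(F/F\A)\otimes_\kk\HH^x$, which is exact.
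\end{proof}

\begin{theorem}\label{thm:ff}
The functor $L$ induces a fully faithful triangulated functor $Fred[\A]\to Rep_c^\infty[G]$.
\end{theorem}

\begin{proof}
We have $\Hom_\Lambda(LF,LF')=\Hom_{\A_+}(F,F'\otimes_{\A_+}S_+)$. Since $F$ and $F'$ are bounded complexes of projectives, Proposition \ref{prop:end} shows that the natural map from $\Hom_{\A_+}(F,F')$ is a quasi-isomorphism. So $L:Fred[\A]\to Coh[\Lambda]$ is fully faithful, and it preserves shifts and cones. By Lemma \ref{lemma:two-term} and Proposition \ref{prop:finite-rank}, every $LF$ is isomorphic to an object of $Rep_c^\infty[G]$.
\end{proof}

\section{Resolving higher vector bundles}

We now prove a Peter-Weyl type statement, saying that the VB-groupoids $L_b$ admit many morphisms into any representation up to homotopy. We then use it to show that $L$ is essentially surjective.

\begin{proposition}\label{prop:pw}
Let $E$ be a representation up to homotopy in degrees $\geq0$, let $x\in M$, and let $W\subset H_0(E^x)$ be a $G_x$-invariant subspace. There are $b\in M_n(\A)$ and a morphism $L_b\to E$ such that $H_0(L_b^x)\to H_0(E^x)$ has image $W$, and $H_1(L_b^y)\to H_1(E^y)$ is zero for every $y$.
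\end{proposition}

\begin{proof}
Over the orbit of $x$, the spaces $H_0(E^y)$ form an equivariant vector bundle, and the translates $W^y$ of $W$ form a subbundle. Fix $w\in W$. Since the orbit is a closed submanifold, there is $e\in\Gamma_c(E_0)$ with $[e(x)]=w$ and $[e(y)]\in W^y$ along the orbit. This section is a cycle, for $E_{-1}=0$. A surjective quasi-isomorphism is surjective on cycles, so by Proposition \ref{prop:frobenius} it lifts to a morphism $\psi:\HH\to E$.

The component $\psi_0$ is a smooth kernel $\psi_0(h')\in E_0^{t(h')}$ with $\psi_0(1_y)=e(y)$. It induces the maps
$$\psi_y:\HH^y\to H_0(E^y)\qquad\psi_y(\varphi)=\int_{s^{-1}(y)}[\psi_0(h^{-1})]\,\varphi(h)\,dh.$$
Their equivariance means that $[\psi_0(gh')]=g[\psi_0(h')]$. Hence $[\psi_0(h^{-1})]=h^{-1}[e(th)]\in W$ for all $h\in s^{-1}(x)$, and $\psi_x$ takes values in $W$.

The kernel of $\psi_x$ has compact support, so $\psi_x$ is continuous in the $L^2$-norm. Take for $\varphi$ a bump function concentrated at $1_x$, and then apply Lemma \ref{lemma:approx} c). We find vectors $\psi_x(u_x\varphi)$, with $u$ finite, arbitrarily close to $w$. Since $w$ was arbitrary and $W$ is finite-dimensional, there are morphisms $\psi^1,\dots,\psi^n$ and finite elements $u_1,\dots,u_n$ such that the images of the $\psi^iu_i$ at $x$ span $W$.

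Choose $b_i$ with $u_ib_i=u_i$, and let $b$ be the diagonal matrix with these entries. The morphism $(\psi^1u_1,\dots,\psi^nu_n):\HH^{\oplus n}\to E$ has zero composite with $1-b$. It therefore extends to the cone $L_b$, by zero on the copy of $\HH^{\oplus n}$ in degree $1$. This extension has both properties.
\end{proof}

\begin{lemma}\label{lemma:step}
Let $E\in Rep_c^\infty[G]$ be in degrees $\geq0$. There is an exact triangle $L_b\to E\to E'\to L_b[1]$ such that $E'\in Rep_c^\infty[G]$ is in degrees $\geq1$, and $H_n(E^y)\to H_n(E'^y)$ is injective for all $y$ and all $n\geq1$.
\end{lemma}

\begin{proof}
For a morphism between representations up to homotopy in degrees $\geq0$, the points where it is surjective on $H_0$ form an invariant open set. Apply Proposition \ref{prop:pw} with $W=H_0(E^x)$ at each $x$, viewing $L_b$ as a VB-groupoid by Proposition \ref{prop:finite-rank}. Finitely many of the resulting open sets cover the support of $E$. The sum of the corresponding morphisms is a morphism $L_b\to E$ that is everywhere surjective on $H_0$ and zero on $H_n$ for $n\geq1$. Its cone has compact support and no homology in degrees $\leq0$, so it is isomorphic to some $E'$ in degrees $\geq1$ by Lemma \ref{lemma:cancel}. Injectivity follows from the long exact sequence.
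\end{proof}

\begin{theorem}\label{thm:equivalence}
The functor $L:Fred[\A]\to Rep_c^\infty[G]$ is an equivalence. Moreover, $F$ is isomorphic to a complex in degrees $0,\dots,N$ if and only if $LF$ is isomorphic to a representation up to homotopy in those degrees.
\end{theorem}

\begin{proof}
Let $E\in Rep_c^\infty[G]$. After a shift, we may assume that it lies in degrees $0,\dots,N$. Iterating Lemma \ref{lemma:step} gives morphisms
$$E=E^{(0)}\to E^{(1)}\to\dots\to E^{(N+1)},$$
where $E^{(i)}$ is in degrees $\geq i$ and each cone is a shift of some $L_b$. The essential image of $L$ is triangulated by Theorem \ref{thm:ff}, so it contains the cone of the composite $\psi:E\to E^{(N+1)}$, by the octahedral axiom. Now $\psi_0=0$ for degree reasons, and therefore $\psi=0$ by Lemma \ref{lemma:average}. Its cone is then $E[1]\oplus E^{(N+1)}$, and $E$ is a retract of some $LF$. Since $L$ is fully faithful and idempotents split in $Fred[\A]$, the object $E$ is in the essential image.

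If $F$ is in degrees $0,\dots,N$, so is the fiberwise homology of $LF$, and Lemma \ref{lemma:cancel} applies. Conversely, suppose that $LF\cong E$ with $E$ in those degrees. Propositions \ref{prop:end} and \ref{prop:frobenius} give quasi-isomorphisms
$$F\simeq\Hom_\Lambda(\HH,E)\simeq\Gamma_c(E)\qquad\Hom_{\A_+}(F,\A_+)\simeq\Hom_\Lambda(E,\HH)\simeq\Gamma_c(E^*).$$
By the first, if the bottom term of $F$ has negative degree, the differential into it is a split surjection. By the second, if the top term has degree greater than $N$, the differential out of it is a split injection. Cancelling these terms repeatedly leaves a complex in degrees $0,\dots,N$.
\end{proof}

\begin{remark}
The equivalence comes from two dg functors into the cohesive $\Lambda$-modules, both quasi-isomorphisms on complexes of morphisms. So it also holds at the level of dg categories. The last display shows that its inverse is a strict model for taking compactly supported sections, as in the Serre-Swan Theorem.
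\end{remark}

\section{The index and K-theory}

Here we compute the Grothendieck group, which completes the proof of the Main Theorem. We apply the result to extensions and deformations of VB-groupoids, and then give its twisted and topological versions.

\medskip

The group $K_0$ of a triangulated category is generated by its objects, with a relation $[Y]=[X]+[Z]$ for each exact triangle $X\to Y\to Z\to X[1]$. Recall that $K_0(\A)=\ker(K_0(\A_+)\to K_0(\kk))$. If $E\cong LF$, we define its {\bf index} by
$$\ind(E)=\ind(F)=\sum_n(-1)^n[F_n]\in K_0(\A)\cong K_0(C^*(G)).$$

\begin{theorem}\label{thm:k}
The index is an isomorphism $K_0(Rep_c^\infty[G])\to K_0(C^*(G))$, and every class is represented by a VB-groupoid.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:equivalence} we may work in $K_0(Fred[\A])$. Write $\langle f\rangle$ for the class of a Fredholm map. It vanishes on isomorphisms, it is additive under direct sums, and $\langle f'f\rangle=\langle f'\rangle+\langle f\rangle$ by the octahedral axiom.

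We claim that $\langle1+a\rangle=0$ for every $a\in M_n(\A)$. By Lemma \ref{lemma:approx} there are $u,b$ with $ub=u$ and $\|a-au\|<1$. Then $v=1+a-au$ is invertible in $M_n(\A_+)$, and
$$(1+a)(1-b)=v(1-b).$$
Taking classes and cancelling $\langle1-b\rangle$ proves the claim.

If $j$ is inverse to $f$ modulo $\A$, then $fj$ has the form $1+a$ after adding an identity map, so $\langle j\rangle=-\langle f\rangle$. Together with Lemma \ref{lemma:two-term}, this shows that every class is of the form $\langle f\rangle$, and hence is represented by a VB-groupoid.

Suppose that $f:F_1\to F_0$ has index zero. After adding an identity map, $F_1$ and $F_0$ are free of the same rank. Then $f$ is an invertible scalar matrix times some $1+a$, so $\langle f\rangle=0$. This proves injectivity. For surjectivity, write a class in $K_0(\A)$ as $[F_0]-[F_1]$. The vector spaces $F_i/F_i\A$ have the same dimension, and an isomorphism between them lifts to a Fredholm map.
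\end{proof}

Theorems \ref{thm:equivalence} and \ref{thm:k} together give Theorem \ref{thm:main}.

\begin{example}\
\begin{enumerate}[a)]
\item Regarding $\R^n$ as a unit groupoid, we get $K_0(Rep_c^\infty[G\times\R^n])\cong K_n(C^*(G))$. These algebraically defined groups are thus periodic in $n$, with period $2$ over $\C$ and $8$ over $\R$.
\item If a Lie group $\Gamma$ acts properly on $M$, then Phillips' group $K^0_\Gamma(M)=K_0(C^*(\Gamma\ltimes M))$ is the Grothendieck group of the compactly supported complex representations up to homotopy of $\Gamma\ltimes M$. Likewise, all the classes missed by ordinary representations in Example \ref{ex:tori} are indices of VB-groupoids.
\item Properness cannot be dropped. For the group $G=\R$ and $\kk=\C$ we have $K_0(C^*(G))=0$, while the Euler characteristic of the fiber maps $K_0(Rep^\infty[G])$ onto $\Z$.
\end{enumerate}
\end{example}

The index also answers geometric questions about individual VB-groupoids. In the next statement, VB-groupoids have compact support and are considered up to quasi-isomorphism. Two of them are {\bf deformation equivalent} if they are the restrictions, at two points of the circle, of a VB-groupoid over $G\times S^1$, where $S^1$ is a unit groupoid.

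\begin{theorem}\label{thm:extension}\
\begin{enumerate}[a)]
\item Let $G'$ be the restriction of $G$ to a closed invariant submanifold. A VB-groupoid over $G'$ extends to $G$ if and only if its index is in the image of $K_0(C^*(G))\to K_0(C^*(G'))$.
\item The index is a bijection from the deformation classes of VB-groupoids over $G$ to $K_0(C^*(G))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Restriction of kernels is a map between the dg algebras $\Lambda$ of $G$ and $G'$. It is compatible with the restriction of cochains and with the surjection $\A\to\A'=C_c^\infty(G')$. So $L$ and the index commute with restriction, and the condition in a) is necessary.

Conversely, represent the VB-groupoid by a Fredholm map $f'$ over $\A'$. Let $f:F_1\to F_0$ be a Fredholm map over $\A$ whose restriction $f|_{G'}$ has the same index. Adding identity maps to $f$ and $f'$, we can make their domains free of the same rank. The codomains of $f|_{G'}$ and $f'$ then have the same class, so we can identify them after adding further free summands. Precomposing $f'$ with an invertible scalar matrix, we get $f'\equiv f|_{G'}$ modulo $\A'$. The difference $f'-f|_{G'}$ lifts to a map $k:F_1\to F_0\A$, and $f+k$ is a Fredholm map restricting to $f'$. This proves a).

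For b), apply a) to the two copies of $G$ inside $G\times S^1$. By homotopy invariance of operator $K$-theory, the image of $K_0(C^*(G\times S^1))$ in $K_0(C^*(G))^2$ is the diagonal.
\end{proof}

We turn to twisted $K$-theory, with $\kk=\C$. Let $\tilde G\to G$ be a central extension by the circle group, with class $\tau$. The groupoid $\tilde G$ is again proper. The functions satisfying $a(zg)=za(g)$ for $z\in S^1$ generate the twisted algebra $C^*(G,\tau)\subset C^*(\tilde G)$. Its $K$-theory is the twisted $K$-theory of \cite{txl}, up to the sign convention for $\tau$. Every class in $H^3(BG;\Z)$ arises in this way after a Morita equivalence \cite{txl}. We say that a representation up to homotopy of $\tilde G$ is {\bf $\tau$-twisted} if the central circle acts on each $H(E^x)$ by scalar multiplication.

\begin{theorem}\label{thm:twisted}
For every $\tau$, torsion or not, the Grothendieck group of the $\tau$-twisted objects of $Rep_c^\infty[\tilde G]$ is isomorphic to $K_0(C^*(G,\tau))$.
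\end{theorem}

\begin{proof}
Let $\A=C_c^\infty(\tilde G)$. The projection onto weight one splits $\A=\A'\oplus\A''$ into ideals, and splits $\HH^x=\HH'^x\oplus\HH''^x$, where a single prime denotes weight one. The ideal $\A'$ kills $\HH''^x$, and $\A''$ kills $\HH'^x$.

For a Fredholm complex $F$, the inclusion $F\A'\oplus F\A''\to F$ is a quasi-isomorphism. Since $Fred[\A]$ embeds fully in the derived category of $\A_+$, the first projection defines a natural idempotent endomorphism of $F$. Splitting it gives a decomposition $Fred[\A]=\mathcal T'\times\mathcal T''$, where $F\in\mathcal T'$ if $F\A''$ is exact and $F\in\mathcal T''$ if $F\A'$ is exact.

If $F\in\mathcal T'$, then $F\otimes_{\A_+}\A''_+=F/F\A'$ is exact, hence contractible. So the index of $F$ lies in $K_0(\A')$, and $F\otimes_{\A_+}\HH''^x$ is exact. The symmetric statements hold for $\mathcal T''$. As objects with empty support vanish, $\mathcal T'$ corresponds exactly to the $\tau$-twisted objects. The isomorphism of Theorem \ref{thm:k} respects the decompositions, so it maps $K_0(\mathcal T')$ isomorphically onto $K_0(\A')\cong K_0(C^*(G,\tau))$.
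\end{proof}

The next version covers proper actions of locally compact groups that are not Lie, such as the totally disconnected groups of \cite{sa}.

\begin{theorem}\label{thm:continuous}
Let $G$ be a second countable, locally compact, Hausdorff proper groupoid with a Haar system, whose space of objects has finite covering dimension. Then Theorem \ref{thm:main} holds for $\A=C_c(G)$ and continuous representations up to homotopy.
\end{theorem}

\begin{proof}
Replace smooth functions by continuous ones throughout. Cutoff functions exist by \cite{tu}, and the dimension hypothesis ensures that vector bundles of bounded rank correspond to finitely generated projective modules. Apart from this, the manifold structure was used in three places.

In Lemma \ref{lemma:calculus}, each family $T$ that appears is a uniform limit of polynomials in $k$, $k^*$ and scalar matrices. By the Cauchy-Schwarz inequality, the kernel of $kTk$ is a locally uniform limit of continuous kernels with the same $Z$, so it is continuous.

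In Lemma \ref{lemma:approx} b) we only need $x\mapsto\|k_x\|$ to be upper semicontinuous for $k\in M_n(S^0)$. It is the infimum over $m$ of the continuous functions $\|(k^*k)^m_x\|_{HS}^{1/2m}$. Functions are extended by Tietze's Theorem, and $d$ is the covering dimension.

Finally, the proof of Theorem \ref{thm:main} uses Proposition \ref{prop:pw} only for $W=H_0(E^x)$. In this case any $e\in\Gamma_c(E_0)$ with $[e(x)]=w$ will do.
\end{proof}

\section{Tannaka duality}

We return to Lie groupoids and take $\kk=\R$. We define the Tannakian groupoid of $Rep^\infty[G]$, and prove a precise form of Theorem \ref{thm:tannaka-intro}.

\medskip

By \cite{acd}, the category $Rep^\infty[G]$ has a tensor product. All we need is that $E\otimes E'$ is a representation up to homotopy on the tensor product of the underlying complexes, whose first operator is $R_1\otimes R_1'$. Each $x\in M$ gives a {\bf fiber functor} $\omega_x(E)=H(E^x)$ to graded vector spaces, which preserves shifts and, by the K\"unneth formula, tensor products.

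\begin{definition}
The {\bf Tannakian groupoid} $T(G)\toto M$ has as arrows from $x$ to $y$ the natural isomorphisms $\lambda:\omega_x\to\omega_y$ that commute with shifts and satisfy $\lambda_{E\otimes E'}=\lambda_E\otimes\lambda_{E'}$. A map $\gamma:Y\to T(G)$ from a manifold is {\bf smooth} if $s\gamma$ and $t\gamma$ are smooth and, for each $E$, there is a smooth chain map $(s\gamma)^*E\to(t\gamma)^*E$ inducing $\gamma(y)_E$ on the homology at every $y\in Y$.
\end{definition}

This definition uses only the tensor category and its forgetful functor to complexes of vector bundles over $M$. The action on the homology gives a groupoid morphism $G\to T(G)$.

\begin{lemma}\label{lemma:enough}
Every finite-dimensional representation $W$ of $G_x$ embeds in $H_0(E^x)$ for some VB-groupoid $E$ over $G$.
\end{lemma}

\begin{proof}
We may assume that $W$ is irreducible. Since $s^{-1}(x)$ is a principal $G_x$-bundle, $W$ embeds in $\HH^x$. By Lemma \ref{lemma:approx} c), there is a finite $u$ such that $u_x$ is nonzero on $W$, hence injective on it. If $ub=u$, then $u_x$ factors through $\HH^x/(1-b_x)\HH^x=H_0(L_b^x)$, so $W$ embeds there. By Proposition \ref{prop:finite-rank}, $L_b$ is isomorphic to a VB-groupoid.
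\end{proof}

\begin{theorem}\label{thm:tannaka}
The morphism $G\to T(G)$ is bijective. A map $Y\to G$ is smooth if and only if it is smooth as a map to $T(G)$.
\end{theorem}

\begin{proof}[Proof of bijectivity]
Invariant functions are endomorphisms of the trivial representation, and they separate the orbits. By naturality, the ends of an arrow of $T(G)$ lie in the same orbit of $G$. So it suffices to show that every arrow $\lambda:x\to x$ of $T(G)$ comes from a unique element of $G_x$.

Let $E$ be in degrees $\geq0$. By Proposition \ref{prop:pw} and naturality, $\lambda_E$ preserves every invariant subspace $W\subset H_0(E^x)$. If $W'\subset H_0(E'^x)$ is another such subspace and $\theta:W\to W'$ is equivariant, then the graph of $\theta$ is an invariant subspace for $E\oplus E'$. Hence $\lambda$ commutes with $\theta$. By Lemma \ref{lemma:enough}, $\lambda$ thus defines an automorphism $\lambda_W$ of each finite-dimensional representation of $G_x$, which is natural and independent of the embedding. It satisfies $\lambda_{W\otimes W'}=\lambda_W\otimes\lambda_{W'}$, because $H_0((E\otimes E')^x)=H_0(E^x)\otimes H_0(E'^x)$.

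By the classical Tannaka theorem \cite[III.7]{btd}, such a family of automorphisms of the real representations of a compact Lie group is the action of a unique element $g$. So $\lambda$ and $g$ agree on $H_n(E^x)$ whenever $E$ is in degrees $\geq n$.

Now let $E$ be arbitrary, shifted so that it is in degrees $\geq0$, and let $n\geq0$. Choose an invariant function $\chi$ with $\chi(x)=1$ that vanishes outside a compact set of orbits. The cone $E^{(0)}$ of $1-\chi:E\to E$ has compact support, and $E\to E^{(0)}$ is injective on the homology at $x$. Applying Lemma \ref{lemma:step} $n$ times, we get a morphism $E\to E^{(n)}$ that is injective on $H_n$ at $x$, with $E^{(n)}$ in degrees $\geq n$. By naturality, $\lambda$ and $g$ agree on $H_n(E^x)$.
\end{proof}

\begin{proof}[Proof of the statement on smooth maps]
If $\gamma:Y\to G$ is smooth, then $R_1(\gamma(y))$ is the required chain map. Conversely, suppose that $\gamma$ is smooth as a map to $T(G)$.

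Let $q=aua'$, where $a,a'\in\A$ and $u$ is finite, say $ub=u$. Since $u(1-b)=0$, the endomorphism $u$ of $\HH$ factors through $L_b$, and so does $q$. By Proposition \ref{prop:finite-rank}, there are a VB-groupoid $E$ and morphisms $\psi:\HH\to E$ and $\phi:E\to\HH$ with $\phi\psi=q$ in $Coh[\Lambda]$. Let $\mu_y:E^{s\gamma(y)}\to E^{t\gamma(y)}$ be a smooth family of chain maps inducing the action of $\gamma(y)$. The fibers of $\HH$ are concentrated in degree $0$, and morphisms are equivariant on homology, so
$$\phi_0\circ\mu_y\circ\psi_0=\gamma(y)\circ q_{s\gamma(y)}:\HH^{s\gamma(y)}\to\HH^{t\gamma(y)}.$$
The kernel of the right-hand side is $q(h\gamma(y)h')$. Evaluating both kernels at the units gives
$$q(\gamma(y))=\phi_0(1_{t\gamma(y)})\,\mu_y\,\psi_0(1_{s\gamma(y)}).$$
Hence $q\circ\gamma$ is smooth.

The restriction of $q$ to $s^{-1}(x)$ is $a_xu_x\varphi$, where $\varphi$ is the restriction of $a'$. The operator $a_x$ is continuous from $L^2$ to $C^\infty$. By Lemma \ref{lemma:approx} c), the $C^\infty$-closure of these restrictions contains every $a_x\varphi$, and by \eqref{eq:bump} it contains all of $\HH^x$. So the functions $q$ separate the points and the tangent vectors of each source fiber. Together with $s$, they separate the points of $G$ and provide local coordinates around each arrow.

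Suppose that $y_j\to y$. By properness, the arrows $\gamma(y_j)$ stay in a compact set. Any limit point has the same source and the same values of all the $q$ as $\gamma(y)$, so it equals $\gamma(y)$. Thus $\gamma$ is continuous, and it is smooth in the coordinates just found.
\end{proof}

\section{Future directions and open problems}

We end with three questions that our methods leave open.

\subsection*{Higher groupoids}

The correspondence of \cite{dht} holds over higher Lie groupoids, whereas we have worked over ordinary ones. The algebra $\Lambda$ uses the strict action of $G$ on its source fibers, which is not available in general.

\begin{problem}
Construct a convolution algebra for a suitable class of proper higher Lie groupoids, and determine how much of the groupoid is detected by its higher vector bundles.
\end{problem}

\subsection*{Higher algebraic K-theory}

Since our equivalence holds for dg categories, it identifies the whole algebraic $K$-theory of the two sides. We have compared it with operator $K$-theory only in degree zero.

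\begin{problem}
Decide whether, for $\kk=\C$ and with finite coefficients, the higher algebraic $K$-groups of the compactly supported representations up to homotopy agree with the topological $K$-groups of $C^*(G)$.
\end{problem}

\subsection*{Recognizing the categories of representations}

For compact groups, Tannaka's reconstruction theorem is complemented by Krein's description of the categories that occur. Theorem \ref{thm:tannaka} is the analog of the former.

\begin{problem}
Characterize the tensor dg categories, equipped with a functor to complexes of vector bundles over $M$, that arise from proper Lie groupoids over $M$.
\end{problem}

\end{document}
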